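\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\vec{\mathbf}
\newcommand{\psum}{\sideset{}{'}\sum}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\title{Double-well instantons in finite volume at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the two-loop vacuum energy of a scalar field with two degenerate vacua on a three-torus, for any size $L$ of the torus in units of the mass $m$. The sunset diagram in the instanton background is integrated over Euclidean time in closed form, and the renormalised tunnelling amplitude is expressed through convergent sums and integrals. For small $mL$ we recover the quantum-mechanical correction and find three further terms, due to the inhomogeneous modes. For large $mL$ the amplitude takes the form expected for a Nambu--Goto wall, including a universal correction $5/(24\sigma L^3)$ to its logarithm, where $\sigma$ is the wall tension. We discuss the consequences for the violation of the Null Energy Condition.
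\end{abstract}

\section{Introduction}

A scalar field confined to a finite volume has a vacuum energy which is not proportional to that volume. One reason is the Casimir effect~\cite{Bordag}. If the potential has two degenerate minima, a second reason is tunnelling, which lowers the ground state by an amount exponentially small in the instanton action $K$. Both effects can violate the Null Energy Condition (NEC), and tunnelling has been proposed as the origin of a cosmic bounce~\cite{AP,AlexPla}.

The one-loop tunnelling amplitude on a three-torus was studied by M\"unster~\cite{Munster}, in connection with the surface tension. Ai, Alexandre, Carosi, Garbrecht and Pla~\cite{Ai} obtained the full one-loop vacuum energy for arbitrary $mL$, and compared its Casimir and tunnelling parts. A related study on spheres is given in~\cite{AB}. According to~\cite{Ai}, tunnelling matters most when $K$ is of order one. Corrections in $1/K$ are then not suppressed by the smallness of the coupling, so it is important to know the next order.

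Two-loop results are available at the two ends of the range of $mL$. In Quantum Mechanics the relative correction is $-71/(72K)$~\cite{ZJ,WS}. For large walls, the two-loop tension was computed, partly numerically, in two~\cite{Evslin} and three~\cite{HM} spacetime dimensions. In four dimensions, Bezuglov and Onishchenko~\cite{BO} obtained the two-loop exponent of false vacuum decay for an infinite planar wall, treating the sunset diagram by a series expansion. Non-local self-energies around a bounce are studied in~\cite{CG}. To our knowledge, no two-loop result covers finite $mL$.

In this article we give that result, Eq.~\eqref{main}. It rests on the closed formula~\eqref{J} for the sunset diagram with arbitrary momenta on its three lines, which holds in any dimension and appears to be new. The derivation is perturbative and entirely analytic.

Section~\ref{sec:model} sets up the loop expansion and its counter-terms. Section~\ref{sec:cas} gives the two-loop Casimir energy, together with the vacuum integrals needed later. The tunnelling amplitude is computed and renormalised in Section~\ref{sec:tun}, where we also expand it for small and large volume. Section~\ref{sec:nec} concerns the NEC. The longer calculations are in the appendices.

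\section{True ground state energy}\label{sec:model}

We work on a cubic torus of volume $V=L^d$, with $d=3-2\epsilon$, and take
\begin{equation}
S_E=\int d\tau\,d^d\vec x\left[\tfrac12(\partial\phi)^2+U(\phi)\right],\qquad
U=\frac{\lambda}{4!}(\phi^2-v^2)^2+U_0,\qquad m^2=\frac{\lambda v^2}{3}.
\end{equation}
The parameters are $\overline{\rm MS}$ parameters at a scale $\bar\mu$, and do not depend on $L$. They differ from those of~\cite{Ai} by a finite renormalisation. We abbreviate
\begin{equation}
\ell=\frac1{16\pi^2},\qquad \delta=\frac{\ell}{\epsilon},\qquad \Lambda=\log\frac{m^2}{\bar\mu^2}.
\end{equation}

\subsection{Semi-classical expansion}

The instanton $\phi_K=v\tanh(m\tau/2)$ has action $K=2m^3V/\lambda$. Summing the dilute gas gives the two lowest levels $E_{\rm stat}\mp[I]$, up to multi-instanton terms. Here $E_{\rm stat}$ is the perturbative energy in one well, and $[I]$ is the one-instanton amplitude per unit time. Thus
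\begin{equation}\label{E0}
E_0=E_{\rm stat}-[I],\qquad
[I]=\sqrt{\frac{6m^2K}{\pi}}\;\exp\left\{-K-\Gamma_1-\Gamma_2+\mathcal O(\lambda^2)\right\},
\end{equation}
where $\Gamma_n=\mathcal O(\lambda^{n-1})$ at fixed $mL$. The term $\Gamma_1$ is the one-loop contribution of the inhomogeneous modes, and $\Gamma_2$ is the quantity we want.

We write $\phi=\phi_K+\eta$, with $\eta$ orthogonal to the zero mode $\dot\phi_K$. Introducing the collective coordinate produces the Jacobian $1-K^{-1}\int\ddot\phi_K\eta$. Let $G$ be the propagator of $\eta$, and let $j(X)=\frac12U'''G(X,X)$, where $X=(\tau,\vec x)$. Since $\langle\eta\rangle=-Gj$ at lowest order, Wick's theorem gives, as in~\cite{WS,HM},
\begin{equation}\label{bare}
\Gamma_2^{\rm bare}=\frac\lambda8\int G(X,X)^2-\frac12\iint jGj-\frac1K\iint\ddot\phi_K\,Gj-\frac1{12}\iint U'''G^3U'''.
\end{equation}
These are the figure-eight, dumbbell, Jacobian and sunset diagrams. The value of each at $\phi=v$ is understood to be subtracted.

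\subsection{Counter-terms}

The standard two-loop $\overline{\rm MS}$ counter-terms (see e.g.~\cite{BO}) can be written as
\begin{equation}\label{ct}
S_{\rm c.t.}=\int\left\{\frac\delta4U''^2+\frac{\delta^2}{8}\left[\lambda U''^2+(1-\epsilon)U'''^2U''\right]-\frac{\epsilon\delta^2}{48}(\partial U''')^2\right\}.
\end{equation}
The first term shifts $j$ by $\frac\delta2U''U'''$, and adds the insertion $\frac\delta4\int(\lambda U''+U'''^2)G(X,X)$. Collecting terms, the counter-terms have two effects on~\eqref{bare}. In the first three diagrams, $G(X,X)$ is replaced by the finite quantity $G(X,X)+\delta\,U''$. The sunset diagram is accompanied by
\begin{equation}\label{ctsun}
\int\left\{\frac\delta4U'''^2G(X,X)+\frac{\delta^2}{8}(1-\epsilon)U'''^2U''-\frac{\epsilon\delta^2}{48}(\partial U''')^2\right\}.
\end{equation}

\section{Casimir energy}\label{sec:cas}

Let $G_0(X)$ be the free propagator of mass $m$ on $\mathbb R\times T^d$. We need four vacuum integrals,
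\begin{equation}
T_0=G_0(0),\qquad B=-\frac{\partial T_0}{\partial m^2},\qquad \cS=\int G_0^3,\qquad \cZ=-\frac12\int\tau^2G_0^3,
\end{equation}
and their renormalised versions
\begin{equation}\label{Rdef}
\begin{aligned}
T_0^R&=T_0+m^2\delta, & \cS^R&=\cS-3\delta\,T_0-\tfrac32(1-\epsilon)m^2\delta^2,\\
B^R&=B-\delta, & \cZ^R&=\cZ+\tfrac14\epsilon\delta^2 .
\end{aligned}
\end{equation}
To evaluate them we use the method of images. Let $G_\infty(X)=mK_1(m|X|)/(4\pi^2|X|)$, let $G_{\vec n}(X)=G_\infty(X+\vec nL)$, and let $g=\sum'_{\vec n}G_{\vec n}$. A prime on a sum excludes the zero vector. Unfolding the integrals to $\mathbb R^4$, and inserting the infinite-volume values from Appendix~\ref{app:vac}, gives
\begin{subequations}\label{blocks}
\begin{align}
T_0^R&=m^2\ell(\Lambda-1)+g(0),\qquad B^R=-\ell\Lambda+2\ell\psum_{\vec n}K_0(m|\vec n|L),\\
\cS^R&=m^2\ell^2\left(\tfrac32C-\tfrac{15}2+6\Lambda-\tfrac32\Lambda^2\right)-3\ell\Lambda\,g(0)\notag\\
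&\quad+3\int_{\mathbb R^4}G_\infty^2\,[g-g(0)]+\psum_{\vec n\neq\vec n'}\int_{\mathbb R^4}G_\infty G_{\vec n}G_{\vec n'},\\
\cZ^R&=\ell^2\left(\tfrac13C-\tfrac38+\tfrac12\Lambda\right)-\frac12\sum_{(\vec n,\vec n')\neq(\vec0,\vec0)}\int_{\mathbb R^4}\tau^2G_\infty G_{\vec n}G_{\vec n'},
\end{align}
\end{subequations}
with $C=\frac4{\sqrt3}\,{\rm Cl}_2(\pi/3)$. In $\cS^R$, the terms in which exactly two images coincide contain the subdivergence $3g(0)\int G_\infty^2$, whose pole cancels against $-3\delta T_0$. All remaining integrals converge, and the image sums converge exponentially.

At $\phi=v$ we have $U'''^2=3\lambda m^2$ and there is no Jacobian. The figure-eight and dumbbell then contribute $(\frac18-\frac38)\lambda(T_0^R)^2$ to the energy density, and the sunset contributes $-\frac14\lambda m^2\cS^R$. Absorbing the infinite-volume energy density into $U_0$, we obtain
\begin{equation}\label{Estat}
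\begin{aligned}
E_{\rm stat}&=VU_0-\frac{m^2L}{4\pi^2}\psum_{\vec n}\frac{K_2(m|\vec n|L)}{\vec n^2}+E^{(2)}_{\rm Casimir},\\
E^{(2)}_{\rm Casimir}&=-\frac{\lambda V}{4}\Big[(T_0^R)^2+m^2\cS^R-(L\to\infty)\Big].
\end{aligned}
\end{equation}
The Bessel sum is the usual one-loop Casimir energy.

\section{The tunnelling contribution}\label{sec:tun}

From now on we use units $m=2$, except where $m$ is displayed. Then $v^2=12/\lambda$ and $K=16V/\lambda$. We set $u=\tanh\tau$ and $s=1-u^2$, so that $U''=4-6s$ and $U'''=\lambda vu$. To a momentum $\vec k\in(2\pi/L)\mathbb Z^d$ we associate
\begin{equation}
x=\vec k^2,\qquad \mu=\sqrt{x+4},\qquad N=\mu(\mu^2-1)(\mu^2-4).
\end{equation}
In this notation the one-loop result of~\cite{Ai} is $-\sum'h(\mu)$, with $h={\rm artanh}(1/\mu)+{\rm artanh}(2/\mu)$. Adding the counter-term $-12\delta V$ from~\eqref{ct} gives
\begin{equation}\label{G1}
\Gamma_1=\frac{15}8-V(6T_0^R+12B^R)-\psum_{\vec k}\left[h(\mu)-\frac3\mu-\frac3{\mu^3}\right].
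\end{equation}

\subsection{The Green's function and the factorised diagrams}

Let $H=-\partial_\tau^2+4-6s$. For $\tau>\tau'$ and $u'=\tanh\tau'$, the Green's function of $H+x$ is~\cite{GM,Ai}
\begin{equation}\label{green}
G_\mu(\tau,\tau')=\frac{e^{-\mu(\tau-\tau')}}{2N}\,p_\mu(u)\,p_\mu(-u'),\qquad p_\mu(u)=\mu^2+3\mu u+3u^2-1.
\end{equation}
Near $x=0$ it equals $\frac34ss'/x+G^\perp+\mathcal O(x)$, where $G^\perp$ is the propagator with the zero mode removed. This gives a rule that we use throughout. \emph{For a line with $\vec k=\vec0$, treat its $x$ as an independent variable and keep the constant term of the Laurent expansion at $x=0$.}

At coincident points, $G(X,X)=T_0+T_1s+T_2s^2$, where
\begin{equation}
T_a=\frac1V\sum_{\vec k}g_a,\qquad g_0=\frac1{2\mu},\qquad g_1=\frac{3x}{2N},\qquad g_2=\frac9{2N}.
\end{equation}
At $\vec k=\vec0$ the rule gives $(g_0,g_1,g_2)=(\frac14,\frac14,-\frac{11}{32})$. The sum $T_2$ converges, and $T_1$ is renormalised to
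\begin{equation}
T_1^R=T_1-6\delta=6B^R+\frac1V\sum_{\vec k}\frac{3}{2\mu^3(\mu^2-1)}.
\end{equation}

The equations $H\chi_a=us^a$ have the bounded odd solutions
\begin{equation}\label{chi}
\chi_0=\frac{u+\tau s}{4},\qquad \chi_1=\frac{\tau s}4,\qquad \chi_2=\frac{us}6 .
\end{equation}
We use $\int s^n\,d\tau=2,\frac43,\frac{16}{15},\frac{32}{35}$ for $n=1,\dots,4$, and $\int\tau us^n=\frac1{2n}\int s^n$. The symmetric matrix $d_{ab}=\int us^a\chi_b$, with the static value subtracted in $d_{00}$, is then
\begin{equation}
d_{00}=-\tfrac14,\quad d_{01}=\tfrac14,\quad d_{02}=\tfrac19,\quad d_{11}=\tfrac1{12},\quad d_{12}=\tfrac2{45},\quad d_{22}=\tfrac8{315}.
\end{equation}
The first three diagrams in~\eqref{bare} are, in order,
\begin{equation*}
\frac{\lambda V}8\left[4T_0T_1+\tfrac43(T_1^2+2T_0T_2)+\tfrac{32}{15}T_1T_2+\tfrac{32}{35}T_2^2\right],\qquad
-\frac{3\lambda V}2\sum_{a,b}d_{ab}T_aT_b,\qquad \frac{3\lambda}4\sum_bd_{1b}T_b .
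\end{equation*}
Their sum is $\lambda V\cQ+\lambda\cL$, with
\begin{equation}\label{QL}
\cQ=\frac{(3T_0-T_1)^2}{24}+\frac{2}{15}T_1T_2+\frac{8}{105}T_2^2,\qquad
\cL=\frac3{16}T_0+\frac1{16}T_1+\frac1{30}T_2 .
\end{equation}
We write $\cQ^R$ and $\cL^R$ for the same expressions built from $T_0^R$, $T_1^R$ and $T_2$.

\subsection{The sunset diagram}

The last diagram in~\eqref{bare} is $-(\lambda/V)\sum_{\vec k_1,\vec k_2}J$, where $\vec k_3=-\vec k_1-\vec k_2$ and
\begin{equation}\label{Jdef}
J(\mu_1,\mu_2,\mu_3)=\iint d\tau\,d\tau'\left[uu'\,G_{\mu_1}G_{\mu_2}G_{\mu_3}-\frac{e^{-M|\tau-\tau'|}}{8P}\right].
\end{equation}
Here $M=\mu_1+\mu_2+\mu_3$ and $P=\mu_1\mu_2\mu_3$. Both integrals can be done exactly. We show in Appendix~\ref{app:sun} that
\begin{equation}\label{J}
\boxed{\;J=-\frac1{2PM}-\frac{\sum_iN_iY_i+W\,\Xi+W^2\left[\Phi(M)-1/M\right]}{2N_1N_2N_3}\;}
\end{equation}
where $\Phi(M)=\frac12\psi'(M/2)-1/M^2$, $\psi'$ is the trigamma function, and
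\begin{equation}\label{defs}
\begin{aligned}
\xi&=x_1+x_2+x_3+4, & \Delta&=\sum_ix_i^2-2\sum_{i<j}x_ix_j,\\
W&=x_1x_2x_3+\frac3{16}\,\xi\Delta, & Y_i&=\frac3{16}\,\xi(\xi-2x_i)-\frac35(\xi+x_i)-\frac{57}{35},\\
\Xi&=\frac{\kappa}{M^2}-\frac{M^3}4+\frac{9\xi+20}{8}M, \quad& 2\kappa&=\prod_i(\mu_i+1)(\mu_i+2)-\prod_i(\mu_i-1)(\mu_i-2).
\end{aligned}
\end{equation}
If one momentum vanishes, the other two have the same $\mu$. Applying the zero-mode rule to~\eqref{J} gives (Appendix~\ref{app:zero})
\begin{subequations}\label{Jzero}
\begin{align}
J(\mu,\mu,2)&=-\frac{1}{8\mu^2(\mu+1)}-\frac{\frac38x^2+\frac9{10}x-\frac{18}{35}}{N^2}
-\frac{\frac{41}{480}x+\frac8{35}}{N}+\frac{(x+6)(5x+12)}{48N(x+3)},\label{J1}\\
J(2,2,2)&=-\frac{53}{20160}.
\end{align}
\end{subequations}

\subsection{The renormalised amplitude}

The sum over $J$ has overlapping divergences. To isolate them we define
\begin{equation}\label{Jc}
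J_c=J+\frac1{2PM}\left[1-\sum_i\left(\frac1{\mu_i^2}+\frac1{\mu_iM}\right)+\frac2{3M^2}\right]-\sum_{i\neq j}\frac{f(\mu_i)}{8\mu_j^3},
\end{equation}
where $f=\frac23\big(g_1-\frac3{2\mu^3}\big)+\frac4{15}g_2$. Appendix~\ref{app:uv} shows that, at fixed $L$,
\begin{equation}\label{bound}
|J_c|\le\frac{\rm const}{\mu_{\min}^4\,\mu_{\max}^4}.
\end{equation}
The double sum of $J_c$ therefore converges absolutely for $d<4$.

The subtracted terms are vacuum integrals. Indeed, $\cS$ and $\cZ$ are the values of $V^{-2}\sum_{\vec k_1,\vec k_2}$ on $1/(4PM)$ and $-1/(4PM^3)$, and $B=V^{-1}\sum1/(4\mu^3)$. With the finite sum $F=V^{-1}\sum f$, the bare sunset diagram is
\begin{equation}\label{sunbare}
\lambda V\left[2\cS+4\frac{\partial\cS}{\partial m^2}-\frac43\cZ-3FB\right]-\frac\lambda V\sum_{\vec k_1,\vec k_2}J_c .
\end{equation}
On the instanton, $U'''^2=12\lambda u^2$, and the counter-terms~\eqref{ctsun} evaluate to
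\begin{equation}
\lambda V\left[3\delta(-2T_0+4B+F)-18(1-\epsilon)\delta^2-\tfrac13\epsilon\delta^2\right].
\end{equation}
By~\eqref{Rdef}, adding this to~\eqref{sunbare} turns each of $\cS$, $\cZ$ and $B$ into its renormalised version, with nothing left over. All poles thus cancel for every $L$, and we can set $d=3$. The two-loop correction is
\begin{equation}\label{main}
\boxed{\;\Gamma_2=\lambda V\left[\cQ^R+2\cS^R+4\frac{\partial\cS^R}{\partial m^2}-\frac43\cZ^R-3FB^R\right]+\lambda\cL^R-\frac\lambda V\sum_{\vec k_1,\vec k_2}J_c\;}
\end{equation}
where the derivative is taken at fixed $\bar\mu$ and $L$. Equations~\eqref{E0}, \eqref{Estat}, \eqref{G1} and~\eqref{main} give the complete two-loop vacuum energy in the one-instanton approximation.

\subsection{Small volume}

For $mL\ll1$ the non-zero momenta are large compared with $m$, and we can expand in them. Two lattice sums appear,
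\begin{equation}
t_L=\frac1V\psum_{\vec k}\frac1{2|\vec k|}=-\frac\alpha{L^2},\qquad
b_L=\frac1V\psum_{\vec k}\frac1{4|\vec k|^3}-\delta=\frac{\log\bar\mu L+c}{8\pi^2}.
\end{equation}
The usual splitting of the theta function~\cite{HL} gives
\begin{equation}
\begin{aligned}
4\pi\alpha&=3-\psum_{\vec n}\int_1^\infty dy\,(1+y^{-1/2})\,e^{-\pi\vec n^2y}, & \alpha&\approx0.2258,\\
2c&=\gamma_E-\log4\pi-\frac23+\psum_{\vec n}\int_1^\infty dy\,(y^{-1}+y^{1/2})\,e^{-\pi\vec n^2y},\quad & c&\approx-1.227 .
\end{aligned}
\end{equation}
Up to $\mathcal O(L^2)$ we have
\begin{equation}
T_0^R=\frac1{4V}+t_L-4b_L,\qquad T_1^R=\frac1{4V}+6b_L,\qquad T_2=-\frac{11}{32V}.
\end{equation}
Substitution in~\eqref{QL} yields
\begin{equation}
\lambda V\cQ^R+\lambda\cL^R=\frac1K\left(\frac{97}{1680}+\frac{39}{560}+\frac{49}{60}\right)+\lambda\left(\frac5{16}t_L+\frac38Vt_L^2-\frac75b_L\right)+\mathcal O(\lambda L\log L).
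\end{equation}

The sunset has three kinds of terms. The term with three vanishing momenta is $53/(1260K)$. For one vanishing momentum, \eqref{J1} behaves as $-17/(160\mu^3)+\mathcal O(\mu^{-4})$, which contributes $\frac{51}{40}\lambda b_L+\mathcal O(\lambda L)$ after renormalisation. The terms with no vanishing momentum begin with $\lambda V$ times a massless vacuum sunset, which scales as $L^{-2}$ and has a logarithmic subdivergence. They are $\mathcal O(\lambda L\log L)$. Altogether, for $\bar\mu$ of order $m$,
\begin{equation}\label{small}
\Gamma_2=\lambda\left[\frac{71}{144(mL)^3}-\frac{5\alpha}{4(mL)^2}+\frac{3\alpha^2}{4mL}-\frac{\log\bar\mu L+c}{64\pi^2}+\mathcal O(mL\log mL)\right].
\end{equation}
The same expansion of~\eqref{G1} and~\eqref{Estat} gives $\Gamma_1=3\alpha mL+\mathcal O((mL)^3\log mL)$ and
\begin{equation}\label{smallcas}
E^{(2)}_{\rm Casimir}=\lambda m\left[-\frac1{12(mL)^3}+\frac{\alpha}{4(mL)^2}-\frac{\alpha^2}{4mL}-\frac{\log\bar\mu L+c}{64\pi^2}+\mathcal O(mL\log mL)\right].
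\end{equation}

The first term of~\eqref{small} is $71/(72K)$. The four fractions that make it up are the four diagrams of~\cite{WS}. The other three terms can be checked with the zero-mode reduction of~\cite{BZJ}. Integrating out the non-zero modes adds $\frac12t_LU''-\frac14b_LU''^2$ to the potential, so that
\begin{equation}
m^2\to m^2\left(1-\tfrac12\lambda b_L\right)-\lambda t_L,\qquad \lambda\to\lambda\left(1-\tfrac32\lambda b_L\right).
\end{equation}
Making these replacements in the quantum-mechanical amplitude, which is proportional to $m^{5/2}\lambda^{-1/2}e^{-K}$, reproduces the three terms.

\subsection{Large volume}

For $mL\gg1$ the sums become integrals, but the pole of $G_\mu$ at $x=0$ leaves power corrections. The individual diagrams contain terms of order $L^2$, $L$ and $1/L$. Appendix~\ref{app:large} shows that all of these cancel and that, to two-loop order,
\begin{equation}\label{large}
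[I]=\sqrt{\frac{\sigma V}{2\pi}}\,\big[{\det}'(-\nabla^2)\big]^{-1/2}\exp\left\{-\sigma V+\frac{5}{24\,\sigma V}+\mathcal O\!\left(\frac{\lambda}{(mL)^7}\right)\right\}.
\end{equation}
The determinant is the zeta-regularised one on the torus, which is proportional to $L^2$.

The tension $\sigma$ is the coefficient of $V$ in $K+\Gamma_1+\Gamma_2$. In infinite volume, the substitution $y=|\vec k|/\mu$ gives $T_2=2\sqrt3\pi\ell$ and $T_1^R=\ell(12-2\sqrt3\pi-6\Lambda)$. With~\eqref{blocks} and~\eqref{main} we find
\begin{align}\label{sigma}
\sigma=\frac{2m^3}{\lambda}\bigg\{1&+\lambda\ell\left[\frac32-\frac\pi{4\sqrt3}-\frac34\Lambda\right]
+(\lambda\ell)^2\bigg[-\frac9{32}\Lambda^2+\frac{142-3\sqrt3\pi}{48}\Lambda\notag\\
&-\frac{83}{32}-\frac{\sqrt3\pi}{20}-\frac{13\pi^2}{1120}+\frac{79}{72}C-2\int dk_1dk_2dk_3\,k_1k_2k_3\,J_c\bigg]\bigg\}.
\end{align}
The integral runs over the side lengths of all triangles. It converges at small momenta too, because $J_c$ has only poles $1/x_i$ and $1/(x_ix_j)$. The one-loop term and both two-loop logarithms agree with~\cite{BO}, where the exponent is normalised to the bounce action, one quarter of the surface term. We have not evaluated the last integral numerically, and so have not compared the constant term.

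The coefficient $5/24$ also has an independent check. At long distances the wall is described by its position $\tau_1(\vec x)$, with action $\sigma\int\sqrt{1+(\nabla\tau_1)^2}$. As for strings~\cite{DF}, analytic regularisation gives $\langle\partial_i\tau_1\partial_j\tau_1\rangle=-\delta_{ij}/(d\,\sigma V)$. The quartic vertex then contributes $(1+2/d)/(8\sigma V)$ to $\log[I]$, which is $5/(24\sigma V)$ for $d=3$. The single expression~\eqref{main} therefore reproduces both Quantum Mechanics and the Nambu--Goto wall.

\section{Relevance to Cosmology}\label{sec:nec}

A bounce in a spatially flat universe requires $\rho+p=E_0/V-dE_0/dV<0$. The tunnelling part of this quantity is
\begin{equation}
(\rho+p)_{\rm inst}=-\frac{[I]}{V}\,\mathcal N,\qquad \mathcal N=1-\frac{d\log[I]}{d\log V}.
\end{equation}
The expansions of the previous section give
\begin{subequations}
\begin{align}
mL\ll1:\quad&\mathcal N=K+\frac12+\alpha mL-\frac1K\left[\frac{71}{72}-\frac{5\alpha}3mL+\frac{\alpha^2}2(mL)^2+\frac{(mL)^3}{96\pi^2}\right]+\dots,\\
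mL\gg1:\quad&\mathcal N=\sigma V+\frac56+\frac5{24\,\sigma V}+\dots
\end{align}
\end{subequations}
Both are positive in the semi-classical regime $K\gg1$, so tunnelling still violates the NEC. At small volume, the two-loop term weakens the violation by reducing both $[I]$ and $\mathcal N$.

The correction is large in the region that is of most interest in~\cite{Ai}. For $\lambda=1$, $mL=1$ and $\bar\mu=m$, the displayed terms of~\eqref{small} are $0.493$, $-0.282$, $0.038$ and $0.002$. They lower the amplitude by about $22\%$, and the inhomogeneous modes cancel about half of the quantum-mechanical correction. Since $K=2$ there, these figures are only indicative. For $\lambda\to0$ the one-loop amplitude peaks at $K=1/2$, where $\Gamma_2\to71/36$. The height of that peak is therefore not under perturbative control, however weak the coupling.

The two-loop Casimir term should also be kept in any estimate of the size of the universe at a bounce. At small volume its leading part in~\eqref{smallcas} is $-m/(6K)$, which exceeds the tunnelling energy in magnitude when $K\gg1$.

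\section{Conclusion and outlook}

We have extended the one-loop vacuum energy of~\cite{Ai} to two loops, for all values of $mL$. The sunset diagram around the instanton reduces to a rational function of the three frequencies plus one trigamma term. This makes the renormalisation explicit at finite volume. It also shows how the two-loop correction passes from its quantum-mechanical value to that of a fluctuating wall.

The result is an expansion in $\lambda$ at fixed $mL$, and requires $K\gg1$. The region $K\lesssim1$ calls for a non-perturbative treatment of the homogeneous mode, along the lines of~\cite{BZJ}, for which \eqref{main} supplies matching data. Since \eqref{J} does not depend on the dimension or on the momentum lattice, it can also be used for anisotropic tori and for the lower-dimensional problems of~\cite{Evslin,HM}.

\appendix

\section{Details on the sunset diagram}\label{app:sun}

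\subsection{The time integrals}

Let $Q(u)=u\prod_ip_{\mu_i}(u)$ and $\Pi=\prod_i(\mu_i^2-1)(\mu_i^2-4)=-Q(1)Q(-1)$. With $t=\tau-\tau'$, Eqs.~\eqref{green} and~\eqref{Jdef} give
\begin{equation}
J=-\frac1{4N_1N_2N_3}\int_0^\infty dt\,e^{-Mt}\,\mathcal C(t),\qquad \mathcal C(t)=\int d\tau'\,\big[Q(u)Q(-u')+\Pi\big].
\end{equation}
The relation $u^{n+1}=u^{n-1}-\frac1n\partial_\tau u^n$ expresses every power of $u$ through a constant and derivatives of $u$. The same mechanism gives the cubic kink vertex of~\cite{Evslin} its simple form. We obtain $Q=\kappa+q(\partial_\tau)u$, where $q(z)=\sum_{n=0}^6q_nz^n$. With $E=\sum_{i<j}\mu_i\mu_j$, the coefficients are
\begin{equation}
\begin{gathered}
q_0=P^2+5MP+2E^2+4M^2+10E+8,\qquad q_1=-3EP-9ME-9P-\tfrac{102}5M,\\
q_2=\tfrac32(E^2+MP+3M^2+6E)+\tfrac{57}5,\qquad q_3=-\tfrac32M(E+4),\\
q_4=\tfrac38(M^2+E+4),\qquad q_5=-\tfrac9{40}M,\qquad q_6=\tfrac3{80}.
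\end{gathered}
\end{equation}
They satisfy $\kappa=-q_1-M(3E+\frac{42}5)$ and $q_0^2-\kappa^2=\Pi$. Re-expanded in $\zeta=z-M$, the polynomial is
\begin{equation}\label{qz}
q=W+\tfrac35\bar N\zeta+\tfrac3{80}\left[(10\xi^2+5\Delta-96)\zeta^2-5\xi\zeta^4+\zeta^6\right],\qquad \bar N=\sum_iN_i .
\end{equation}

Now $Q(-u')=\kappa-q(-\partial_{\tau'})u'$. Using $\int d\tau'(uu'-1)=-2t\coth t$ and $\int d\tau'(u-u')=2t$, and integrating by parts, we find
\begin{equation}
\mathcal C(t)=2q(\partial_t)^2(t\coth t)+2\kappa(q_0t+2q_1).
\end{equation}
The Laplace transform of $t\coth t$ is $\Phi(M)$. Write $q(z)^2=W^2+(z-M)r(z)$, which defines a polynomial $r$ of degree 11. The second term gives a total derivative under the $t$ integral, so
\begin{equation}\label{Jraw}
-2N_1N_2N_3\,J=W^2\Phi(M)-\langle r\rangle+\kappa\left(\frac{q_0}{M^2}+\frac{2q_1}M\right),
\end{equation}
where $\langle r\rangle=r(\partial_t)(t\coth t)|_{t=0}$. Odd powers of $z$ give zero, and
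\begin{equation*}
\langle z^{2n}\rangle=1,\ \tfrac23,\ -\tfrac8{15},\ \tfrac{32}{21},\ -\tfrac{128}{15},\ \tfrac{2560}{33}\qquad(n=0,\dots,5).
\end{equation*}

\subsection{Reduction of the rational part}

Since $r(0)=(W^2-q_0^2)/M$, the right-hand side of~\eqref{Jraw} equals
\begin{equation}\label{split}
W^2\left[\Phi-\frac1M\right]+\frac\Pi M+\frac{\kappa W}{M^2}+\cP,\qquad
\cP=-\kappa\Big[\sum_{n\ge2}q_nM^{n-2}+3E+\tfrac{42}5\Big]-\langle r\rangle+r(0).
\end{equation}
To simplify the polynomial $\cP$, set $D=\Delta-8\xi-16$. We have $2E=M^2-\xi-8$ and $8MP=M^4-2(\xi+8)M^2+D$. Substituting these in $\bar N$, $P^2$ and $\sum\mu_i^3$ gives
\begin{subequations}
\begin{align}
M^5&=16\bar N+5(\xi+6)M^3-(10\xi^2+5\Delta+60\xi+144)M-5(\xi+2)D/M,\label{r1}\\
M^7&=4(\xi+8)M^5-(4\xi^2+2\Delta+48\xi+224)M^3\notag\\
&\quad+(64W-8\xi\Delta-32\Delta+32\xi^2+192\xi+512)M-D^2/M,\label{r2}\\
M^3&=3D/M+6(\xi+8)M-8\textstyle\sum_i\mu_i^3 .\label{r3}
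\end{align}
\end{subequations}
We insert~\eqref{qz} in~\eqref{split}, and use~\eqref{r1} to eliminate $\bar N$ except in the $M$-independent term of $\langle r\rangle-r(0)$. The result is
\begin{align}
-\tfrac{6400}3\cP={}&16\bar N\left(40\xi^2+20\Delta+16\xi-384+\tfrac{64}7\right)+25M^9-(150\xi+870)M^7\notag\\
&+(285\xi^2+30\Delta+3174\xi+8352)M^5\notag\\
&-\left(\tfrac{3200}3W+100\xi^3-175\xi\Delta-1220\Delta+3360\xi^2+24480\xi+43680\right)M^3\notag\\
&+\big[(1600\xi+\tfrac{1280}3)W-300\xi^4-675\xi^2\Delta-75\Delta^2+400\xi^3-2890\xi\Delta\notag\\
&\qquad-2720\Delta+18240\xi^2+84576\xi+113408\big]M\notag\\
&-15(\xi+2)(10\xi^2+5\Delta-40\xi-192)D/M .
\end{align}
Next we remove $M^9$ and $M^7$ with~\eqref{r2}, and then $M^5$ with~\eqref{r1}. This leaves
\begin{align}
-\tfrac{6400}3\cP={}&16\bar N\left(25\xi^2+110\xi+\tfrac{960}7\right)+\tfrac{1600}3W\left[M^3-(3\xi+\tfrac{38}5)M\right]\notag\\
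&+5(5\xi+8)\Big\{[(\xi+2)^2-\Delta](M^3-3D/M)+[16\Delta-2(\xi+2)^2(3\xi+8)]M\Big\}.
\end{align}
By~\eqref{r3} and the definition of $W$, the braces equal $-32\sum_iN_i(\xi-1-x_i)-32WM$. Hence
\begin{equation}
\cP=\sum_iN_iY_i-\frac W4\left[M^3-\left(\tfrac92\xi+10\right)M\right].
\end{equation}
Together with~\eqref{split} and $N_1N_2N_3=P\,\Pi$, this establishes~\eqref{J}.

\subsection{Lines with zero momentum}\label{app:zero}

We use $1/N=1/(6x)-11/144+\mathcal O(x)$. At $x_1=x_2=x$ and small $x_3$,
\begin{equation}\label{near}
\begin{gathered}
W=-\tfrac12x(x+6)x_3+\dots,\qquad \Xi=\tfrac12\mu(5x+12)+\dots,\\
Y_1=Y_2=-\tfrac3{10}x-\tfrac{36}{35}+\left(\tfrac38x+\tfrac9{10}\right)x_3+\dots,\qquad Y_3=\tfrac34x^2+\tfrac95x-\tfrac{36}{35}+\dots
\end{gathered}
\end{equation}
The $W^2$ term of~\eqref{J} drops out, and the rest gives~\eqref{J1}.

When all momenta vanish, only terms at most linear in each $x_i$ matter. To this accuracy,
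\begin{equation*}
W=-\frac32\sum_{i<j}x_ix_j-\frac18x_1x_2x_3,\qquad
\frac{\Xi}{\prod_i\mu_i(x_i+3)}=\frac1{216}\Big(12-\frac94\sum_ix_i+\dots\Big).
\end{equation*}
The first term of~\eqref{J}, the $Y_i$ terms and the $W\Xi$ term then give
\begin{equation}
J(2,2,2)=-\frac1{96}+\left(\frac{121}{13440}+\frac{11}{320}-\frac1{64}\right)-\frac{23}{1152}=-\frac{53}{20160}.
\end{equation}

\subsection{Ultraviolet bound}\label{app:uv}

Let $w=1-uu'$ and $\theta=\tanh t$, so that $u-u'=w\theta$. Then~\eqref{green} reads $G_\mu=e^{-\mu t}\gamma_\mu/(2\mu)$, with
\begin{equation}
\gamma_\mu=1+\frac{3(1+\mu\theta)}{\mu^2-1}\,w+\left[\frac{3\theta^2}{\mu^2-4}+\frac{9(1+\mu\theta)}{(\mu^2-1)(\mu^2-4)}\right]w^2,
\end{equation}
and
\begin{equation}
J=\frac1{4P}\int_0^\infty dt\,e^{-Mt}\int d\tau'\left[(1-w)\gamma_{\mu_1}\gamma_{\mu_2}\gamma_{\mu_3}-1\right].
\end{equation}
The moments $\int w^nd\tau'$ are smooth and even in $t$, and grow at most linearly. In particular $\int w=2+\frac23t^2+\mathcal O(t^4)$, $\int(1-w)w=\frac23+\mathcal O(t^2)$ and $\int(1-w)w^2=\frac4{15}+\mathcal O(t^2)$. The inner integral is therefore
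\begin{equation}\label{inner}
-2-\frac23t^2+\sum_i\left[\frac{2(1+\mu_it)}{\mu_i^2}+2\mu_if(\mu_i)\right]
\end{equation}
plus a remainder. Up to a constant and a fixed power of $1+t$, each term of the remainder is bounded by one of
\begin{equation*}
t^4,\qquad \frac{t^3}{\mu_i},\qquad \frac{t^2}{\mu_i^2},\qquad \frac t{\mu_i^3},\qquad \frac{(1+\mu_it)(1+\mu_jt)}{\mu_i^2\mu_j^2}\quad(i\ne j).
\end{equation*}
The same holds for a line with $\vec k=\vec0$, because $4e^{2t}G^\perp-1$ is $w$ times a polynomial in $w$, $\theta$ and $t$.

Under the $t$ integral, each power of $t$ counts as $1/M$. By momentum conservation, the two largest $\mu_i$ are both comparable to $M$. The remainder thus contributes $\mathcal O(P^{-1}M^{-2}\mu_{\min}^{-3})=\mathcal O(\mu_{\min}^{-4}\mu_{\max}^{-4})$.

Integrating~\eqref{inner} gives the terms subtracted in~\eqref{Jc}, except that $f(\mu_i)$ multiplies $1/(2\mu_j\mu_kM)$ instead of $\frac18(\mu_j^{-3}+\mu_k^{-3})$. Note that $f=\mathcal O(\mu^{-5})$. If $\mu_i$ is the smallest frequency, the two factors differ by $\mathcal O(\mu_{\min}/\mu_{\max}^4)$. Otherwise both products are $\mathcal O(\mu_{\max}^{-5}\mu_{\min}^{-3})$. This gives~\eqref{bound}.

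\section{Vacuum integrals in infinite volume}\label{app:vac}

The tadpole and the equal-mass sunset are known~\cite{FJJ,DT}:
\begin{equation}
\begin{aligned}
T_0&=-m^2\ell\,e^{-\epsilon\Lambda}\left[\frac1\epsilon+1+\epsilon\left(1+\frac{\pi^2}{12}\right)+\mathcal O(\epsilon^2)\right],\\
\cS&=-\frac32m^2\ell^2e^{-2\epsilon\Lambda}\left[\frac1{\epsilon^2}+\frac3\epsilon+7+\frac{\pi^2}6-C+\mathcal O(\epsilon)\right].
\end{aligned}
\end{equation}
The integral $\cZ$ follows by integration by parts. Let $y=|X|$, $\nu=(d-1)/2$, and $a_n(k)=\int_0^\infty dy\,y^{k-1}G_\infty^{3-n}(yG_\infty')^n$. The radial equation for $G_\infty$ gives
\begin{equation}
(3-n)\,a_{n+1}(k)=-(k-2\nu n)\,a_n(k)-n\,m^2a_{n-1}(k+2),\qquad n=0,\dots,3 .
\end{equation}
We eliminate $a_1$, $a_2$ and $a_3$, and let $k\to2\nu$. There $a_0(k)$ has a pole with residue $3T_0^2/(2\nu\Omega)$, where $\Omega$ is the area of the unit $d$-sphere. This yields
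\begin{equation}
\cZ=\frac{3(d-1)^2T_0^2+(d-2)(d+5)\,m^2\cS}{9(d+1)\,m^4}
=\ell^2\left(-\frac1{4\epsilon}+\frac C3-\frac38+\frac\Lambda2+\mathcal O(\epsilon)\right).
\end{equation}
Inserting these values in~\eqref{Rdef} gives the $L$-independent terms of~\eqref{blocks}.

\section{Details on the large-volume expansion}\label{app:large}

We work with bare quantities in $d$ dimensions, write $\int_k=\int d^d\vec k/(2\pi)^d$, and drop terms that decay faster than any power of $L$. For a smooth function $A(\vec k)$, Poisson summation gives $\sum A=V\int_kA$. It also gives the standard expansion (see e.g.~\cite{Luscher})
\begin{equation}\label{rule}
\psum_{\vec k}\frac{A(\vec k)}{\vec k^2}=V\int_k\frac{A(\vec k)}{\vec k^2}+Z\,A(\vec0)-\frac{\nabla^2A(\vec0)}{2d}+\mathcal R[A].
\end{equation}
The corrections are the analytically continued lattice sums of the Taylor terms of $A$, divided by $\vec k^2$. Thus $Z=\sum'\vec k^{-2}\propto L^2$, and $\mathcal R[A]=\mathcal O(L^{-2})$. The remainder $\mathcal R[A]$ vanishes if $A$ is rotation invariant, because $\sum'\vec k^{2n}=0$ for $n\ge1$.

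The sums $T_0$ and $T_1$ have no power corrections, whereas $T_2=\int_kg_2+3Z/(4V)$. In the sunset we split each propagator into its pole $\frac34ss'/x$ and a smooth part. The triple pole vanishes by parity. By~\eqref{chi}, the residue of $J$ at $x_1=x_2=0$ is
\begin{equation}
\frac9{16}\int us^2\,(H+x_3)^{-1}us^2=\frac1{70}-\frac{x_3}{240}+\frac{x_3^2}{768}+\dots
\end{equation}
Let $R(x_1,x_2)$ be the residue of $J$ at $x_3=0$, and define $R_0$ and $R_2$ by
\begin{equation*}
\int_kR\big((\vec k+\vec q)^2,\vec k^2\big)=R_0+R_2\,\vec q^2+\dots
\end{equation*}
Applying~\eqref{rule} to each line that carries a pole gives
\begin{equation}\label{sumJ}
\sum_{\vec k_1,\vec k_2}J=V^2\!\int_{k_1}\!\int_{k_2}J+3V(ZR_0-R_2)+3\left[\frac{Z^2}{70}+\frac Z{120}+\frac{1+2/d}{384}\right]+\mathcal O(L^{-4}).
\end{equation}
Only the product of two remainders $\mathcal R$ survives in the error term, since the other three terms of~\eqref{rule} preserve rotation invariance.

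At $x_3=0$ we have $W=\frac3{16}\xi(x_1-x_2)^2$. From~\eqref{J} and~\eqref{near} we then find
\begin{equation}
R_0=\int_k\left(\frac{g_1}{30}+\frac{4g_2}{105}\right),\qquad
R_2=\int_k\left[\frac1N\left(\frac x{16}+\frac15+\frac x{8d}\right)-\frac{(x+2)(5x+12)}{16d\,N(x+3)}\right].
\end{equation}
We now collect terms in $\Gamma_2^{\rm bare}/\lambda=V\cQ+\cL-V^{-1}\sum J$, with $T_a$ denoting infinite-volume values. The coefficients of $Z^2/V$, $Z$ and $Z/V$ are
\begin{equation*}
\frac8{105}\cdot\frac9{16}-\frac3{70}=0,\qquad
\frac34\left(\frac2{15}T_1+\frac{16}{105}T_2\right)-3R_0=0,\qquad
\frac1{30}\cdot\frac34-\frac1{40}=0 .
\end{equation*}
The term in $1/V$ is $-(1+2/d)/(128V)$, which contributes $-(1+2/d)/(8K)$ to $\Gamma_2$. The $L$-independent term is
\begin{equation}\label{const}
\cL+3R_2=\frac{3T_0-T_1}{16d}+\frac1d\int_k\nabla\!\cdot\!\left[\vec k\,\frac{3\mu(x+2)}{32\,x(x+3)}\right].
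\end{equation}
This is an identity between integrands, and the total derivative integrates to zero.

The tree-level tension is $\sigma_0=16/\lambda$. The one-loop tension is $\sigma_1=-\int_kh=-\frac2d(3T_0-T_1)$, after an integration by parts. Hence $\lambda$ times~\eqref{const} equals $-\sigma_1/(2\sigma_0)$, which turns $\sqrt{\sigma_0}$ into $\sqrt\sigma$ in the prefactor of $[I]$.

Finally, $h+\frac12\log x$ is smooth and equals $\frac12\log48$ at $x=0$. Therefore
\begin{equation}
\Gamma_1^{\rm bare}=\sigma_1V+\tfrac12\log(12m^2)+\tfrac12\log{\det}'(-\nabla^2).
\end{equation}
Inserting these results in~\eqref{E0} gives~\eqref{large}. The only divergent coefficients occur in $\sigma$, which is finite in terms of the renormalised parameters by~\eqref{main}.

\end{document}
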